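\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\bP{\mathbf P}
\newcommand\bE{\mathbf E}
\newcommand\cF{\mathcal F}
\newcommand\cD{\mathcal D}
\newcommand\cN{\mathcal N}
\newcommand\cK{\mathcal K}
\newcommand\cH{\mathcal H}

\begin{document}

\title{Reinforcing or counterbalancing steps\\ and recurrence on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A walk on the Schreier graph of a group action takes, with probability $1-\alpha$, a new step from a symmetric law $\mu$. With probability $\alpha$, it repeats or inverts a step chosen uniformly from its past. We prove that when $\mu$ has finite support, there is $\alpha_0>0$, depending only on the smallest atom of $\mu$, such that for $\alpha\le\alpha_0$ this walk has the same type (recurrent or transient) as the ordinary random walk on \emph{every} Schreier graph. On lattices, the type is known to be preserved for all $\alpha<1/2$. We show that this threshold is not universal: for each $\alpha\in(1/4,1/2)$, there is a recurrent $5$-regular graph on which the step-reinforced walk is transient. When $\mu$ has infinite support, arbitrarily weak memory can change the type in either direction.

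\medskip\noindent
\textbf{Keywords:} Reinforcement, counterbalancing, elephant random walk, recurrence, Schreier graph, electrical network.

\smallskip\noindent
\textbf{Mathematics Subject Classification:} 60G50; 60K35; 05C81; 31C20.
\end{abstract}

\section{Introduction}

This work asks whether remembering past steps can change the type of a random walk on a graph. We begin by recalling where the question comes from.

The elephant random walk of Sch\"utz and Trimper \cite{ST} moves on $\ZZ$ by copying or reversing steps picked uniformly from its past. K\"ursten \cite{Kur} described it in a way that makes sense for any step distribution $\mu$: with probability $\alpha$ the walker repeats an earlier step, and otherwise it draws a new one from $\mu$. This is the algorithm of Simon \cite{Simon}, and the result is called the step-reinforced random walk. Bertoin \cite{Ber} introduced the counterbalanced walk, which takes the opposite of the remembered step; his innovation parameter is $p=1-\alpha$. For real steps with finite variance, reinforced walks are diffusive when $\alpha<1/2$, and he proved that counterbalanced walks are diffusive for all $\alpha<1$.

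The value $1/2$ also governs recurrence on lattices. Qin \cite{Qin1,Qin2}, answering conjectures of Bertoin, showed that a centered step-reinforced walk with $2+\varepsilon$ moments and $\alpha<1/2$ is recurrent in dimensions one and two, and transient in higher dimensions. For $\alpha>1/2$ it is always transient. Curien and Laulin \cite{CL} gave another proof of recurrence for the planar elephant. Mukherjee \cite{Muk} carried the model to Cayley graphs, with the aim of understanding how memory interacts with geometry. Peres and Qin \cite{PQ} then bounded transition probabilities on groups by means of the isoperimetric profile, and deduced transience on large classes of groups.

All these spaces are homogeneous, and in none of these results does a memory $\alpha<1/2$ affect the type. For a reversible Markov chain no homogeneity is needed, since the type is read from an electrical network on any graph. We investigate to what extent this remains true for walks with memory.

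Let a countable group $\Gamma$ act transitively, on the right, on a set $V$. Let $\mu$ be a symmetric probability measure on $\Gamma$ whose support $\Sigma$ generates $\Gamma$; we call the elements of $\Sigma$ letters. The \emph{Schreier graph} joins each $y\in V$ to $ys$, for $s\in\Sigma$, by an edge of conductance $\mu(s)$. After adding loops, every connected graph of bounded degree arises in this way: color its edges properly and let each color act as an involution.

Fix $\alpha\in[0,1)$ and a Markov kernel $K$ on $\Sigma$ with $\mu K=\mu$. The first step $X_1$ has law $\mu$, and with $\cF_n=\sigma(X_1,\dots,X_n)$,
\begin{equation}\label{E:def}
\PP(X_{n+1}=s\mid\cF_n)=(1-\alpha)\mu(s)+\frac{\alpha}{n}\sum_{i=1}^nK(X_i,s).
\end{equation}
The walk started from $x\in V$ is $S_n=xX_1\cdots X_n$. It is the \emph{step-reinforced} walk when $K(s,s)=1$, and the \emph{counterbalanced} walk when $K(s,s^{-1})=1$. The elephant walks of \cite{Muk} are also of this form. For $\alpha=0$ we get the \emph{ordinary} walk, whose type is by definition that of the graph. For $\Omega\subset V$, write $\tau_\Omega$ for the exit time from $\Omega$, and
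$$G^\alpha_\Omega(x,y)=\sum_{n\ge0}\PP_x(S_n=y,\ n<\tau_\Omega),\qquad G_\Omega=G^0_\Omega .$$
Our first result makes no assumption on the geometry.

\begin{theorem}\label{T1}
For every $\delta>0$, there are $\alpha_0>0$ and $C<\infty$, depending only on $\delta$, such that the following holds for all $\Gamma,V,\mu,K$ as above with $\min_{s\in\Sigma}\mu(s)\ge\delta$, and all $\alpha\le\alpha_0$.
\begin{enumerate}
\item If the Schreier graph is recurrent, then $S$ visits every vertex infinitely often a.s. If it is transient, then the expected number of visits of $S$ to any vertex is finite.
\item For every finite $\Omega\subsetneq V$ and all $x,y\in\Omega$,
$$\big|G^\alpha_\Omega(x,y)-G_\Omega(x,y)\big|\le C\alpha\sqrt{G_\Omega(x,x)\,G_\Omega(y,y)}.$$
\end{enumerate}
\end{theorem}

Thus Thomson's principle, the Nash-Williams criterion and Rayleigh's monotonicity decide the type of weakly reinforced and weakly counterbalanced walks. This does not follow from absolute continuity. The bias felt at time $n$ is of order $\alpha/\sqrt n$, which is not square summable, and it is correlated with the position of the walker.

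The results recalled above suggest that one could take any $\alpha_0<1/2$. This is false.

\begin{theorem}\label{T2}
Let $\Gamma=\ZZ*\ZZ_2*\ZZ_2*\ZZ_2$, and let $\mu$ be uniform on the five standard letters $a,a^{-1},c_1,c_2,c_3$. For every $\alpha\in(1/4,1/2)$, there is a recurrent Schreier graph of $\Gamma$ on which the step-reinforced walk, started from a suitable vertex, visits every vertex only finitely often a.s.
\end{theorem}

For this $\mu$, the parameter at which reinforcement first changes the type of some graph is therefore positive and at most $1/4$. It lies strictly inside the diffusive regime. We do not determine its value, nor do we know whether counterbalancing can change the type when $\mu$ has finite support. The finiteness of the support cannot be dropped from Theorem \ref{T1}: without it, any $\alpha>0$ can change the type in either direction (Theorem \ref{T3}).

The appearance of $1/4$ can be explained informally. Consider a long tube with resistance $\ell$. An ordinary walker crosses it with probability of order $1/\ell$ at each attempt. A reinforced walker whose age matches the scale of the tube succeeds with probability of order $\ell^{-(1-2\alpha)}$; this exponent already occurs in the return times of the elephant \cite{BerZ}. Much later, the bias is invisible at that scale and the probability is again $1/\ell$. We therefore offer the walker $M\approx\ell^{1-2\alpha}$ tubes in turn, each at the right age, so that it crosses one of them. These tubes have total conductance $M/\ell$, and an older walker who makes $M$ attempts is unlikely to cross them when $M^2\ll\ell$. This condition reads $\alpha>1/4$.

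For Theorem \ref{T1}, we view the bias as a source term in the heat equation and show that the total flux it creates has small energy. The main tool is a Lyapunov functional. It combines an $H^{-1}$ norm in space, of the kind used by Kipnis and Varadhan \cite{KV}, with a noise stability norm in the steps (see \cite[Chapter 8]{OD}) whose weights discount the remote past. Related in spirit are the recent works of Li and Park \cite{LP} and Moumeni \cite{Mou} on walks among deterministic increasing conductances; the latter rests on the monotonicity of a Dirichlet energy. Their results do not apply here, since our perturbation is random, non-reversible and non-monotone.

Section 2 treats a reversible chain with a deterministic source. Section 3 estimates the source produced by \eqref{E:def}. Theorems \ref{T1} and \ref{T2} are proved in Section 4, and Section 5 deals with infinite supports. We refer to \cite[Chapter 2]{LyP} for the facts on electrical networks that we use.

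\section{Warm-up: a reversible chain with a source}

In this section and the next, $\min_\Sigma\mu\ge\delta$, the set $\Omega\subsetneq V$ is finite, and $C$ denotes constants that depend only on $\delta$. Let $\cH=\ell^2(\Omega)$, with norm $|\cdot|$ and canonical basis $(\mathbf 1_y)$. Define $U(s)\mathbf 1_y=\mathbf 1_{ys}$ if $ys\in\Omega$, and $U(s)\mathbf 1_y=0$ otherwise. These are contractions, and $U(s)^*=U(s^{-1})$. Set
$$P=\sum_s\mu(s)U(s),\qquad A=I-P^2,\qquad D(s)=U(s)-P.$$
The operator $P$ is symmetric with spectrum in $(-1,1)$, so $0<A\le I$. We write
$$|v|_+^2=\langle v,Av\rangle,\qquad |v|_-^2=\langle v,A^{-1}v\rangle .$$
Note that $|v|_+\le|v|\le|v|_-$ and $|\mathbf 1_x|_-^2=\sum_nP^{2n}(x,x)\le G_\Omega(x,x)$.

For $f:\Sigma\to\cH$, put $|f|^2=\sum_s\mu(s)|f(s)|^2$, define $|f|_\pm$ likewise, and let
$$\cD f=\sum_s\mu(s)D(s)f(s).$$
Both $\sum_s\mu(s)D(s)^*D(s)$ and $\sum_s\mu(s)D(s)D(s)^*$ are at most $A$. Hence
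\begin{equation}\label{E:D}
\begin{gathered}
|D(s)v|_-\le\delta^{-1/2}|v|,\qquad |D(s)v|\le\delta^{-1/2}|v|_+,\\
|\cD f|_-\le|f|,\qquad |\cD f|\le\delta^{-1/2}|f|_+ .
\end{gathered}
\end{equation}
We shall measure dissipation at time $n$ by the quadratic form
$$d_n(v)=|v|^2+(n+1)|v|_+^2.$$

\begin{lemma}\label{L:source}
Suppose that $u_{n+1}=Pu_n+\cD f_n$ for $0\le n<T$, and set
$$\cK^2=\sum_{n<T}\big(|f_n|_-^2+(n+1)^2|f_n|_+^2\big).$$
Then
$$\Big|\sum_{n<T}f_n\Big|\le C\cK\qquad\text{and}\qquad\sum_{n<T}d_n(u_n)\le C\big(|u_0|_-^2+\cK^2\big).$$
\end{lemma}

\begin{proof}
For $\lambda>0$, we have $\sum_{n\ge0}(\lambda^{-1}+(n+1)^2\lambda)^{-1}\le\pi/2$. Applying the Cauchy--Schwarz inequality to each coordinate in an eigenbasis of $A$, we get, for any choice of signs,
\begin{equation}\label{E:signs}
\Big|\sum_{n<T}\pm f_n\Big|^2\le\frac\pi2\,\cK^2 .
\end{equation}
This contains the first claim.

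We next bound $\sum|u_n|^2$. Split $\cH$ into the spectral subspaces where $P\ge0$ and $P<0$. On the first, let $Q=P$, and let $y_n,h_n$ be the projections of $u_n,\cD f_n$. On the second, let $Q=-P$, and let $y_n,h_n$ be the projections of $(-1)^nu_n,(-1)^{n+1}\cD f_n$. In both cases,
$$y_{n+1}=Qy_n+h_n,\qquad 0\le Q<I,\qquad A\le2(I-Q).$$
Put $t_n=\sum_{n\le k<T}h_k$. By \eqref{E:D} and \eqref{E:signs}, $|t_0|_-\le C\cK$. By the dual Hardy inequality \cite[Theorem 331]{HLP} and \eqref{E:D},
$$\sum_{n<T}|t_n|^2\le4\sum_{k<T}(k+1)^2|h_k|^2\le C\cK^2 .$$
The vector $z_n=y_n+t_n$ satisfies $z_{n+1}=z_n-(I-Q)y_n$. With $q(z)=\langle z,(I-Q)^{-1}z\rangle$, this gives
$$q(z_{n+1})\le q(z_n)-2\langle z_n,y_n\rangle+|y_n|^2\le q(z_n)-\tfrac12|y_n|^2+2|t_n|^2 .$$
Since $q(z_0)\le2|z_0|_-^2$, summation yields $\sum_{n<T}|u_n|^2\le C(|u_0|_-^2+\cK^2)$.

Finally, $\langle Pu_n,\cD f_n\rangle\le|u_n|_+|f_n|$ and $|\cD f_n|\le|f_n|$, so that
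$$|u_{n+1}|^2\le|u_n|^2-\tfrac12|u_n|_+^2+3|f_n|^2 .$$
Multiply by $n+1$ and sum. As $2(n+1)|f_n|^2\le|f_n|_-^2+(n+1)^2|f_n|_+^2$, we obtain
$$\sum_{n<T}(n+1)|u_n|_+^2\le2\sum_{n<T}|u_n|^2+3\cK^2,$$
which completes the proof.
\end{proof}

\section{The flux created by memory}

We write $\bP$ and $\bE$ when the steps are i.i.d.\ with law $\mu$. Let $\kappa_s(t)=K(t,s)/\mu(s)-1$. This function is bounded by $1/\delta$ and is $\mu$-centered in each of the variables $s$ and $t$. Define $b_0=0$ and
$$b_n(s)=\frac\alpha n\sum_{i=1}^n\kappa_s(X_i),\qquad M_n=\prod_{j<n}\big(1+b_j(X_{j+1})\big).$$
Then \eqref{E:def} reads $\PP(X_{n+1}=s\mid\cF_n)=\mu(s)(1+b_n(s))$, and $M_n$ is the density of $\PP$ with respect to $\bP$ on $\cF_n$.

Fix $x\in\Omega$ and set
$$Z_n=M_nU(X_n)\cdots U(X_1)\mathbf 1_x,\qquad u_n=\bE Z_n,\qquad f_n(s)=\bE\big(b_n(s)Z_n\big).$$
In other words,
\begin{equation}\label{E:uf}
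u_n(y)=\PP_x(S_n=y,\ n<\tau_\Omega),\qquad f_n(s)(y)=\EE_x\big(b_n(s);\,S_n=y,\ n<\tau_\Omega\big).
\end{equation}
Because $\sum_s\mu(s)b_n(s)=0$, we have $u_{n+1}=Pu_n+\cD f_n$. Each letter has conditional probability at least $(1-\alpha)\delta$ at each step, so $u_n$ and $f_n$ decay exponentially. The goal of this section is the following bound, which is uniform in the domain.

\begin{proposition}\label{P:flux}
There is $\alpha_0=\alpha_0(\delta)>0$ such that for $\alpha\le\alpha_0$, the total flux $F=\sum_{n\ge0}f_n$ satisfies $|F|\le C\alpha\sqrt{G_\Omega(x,x)}$.
\end{proposition}

We first introduce the norms. Under $\bP$, a function $Y$ of $X_1,\dots,X_n$ has an orthogonal Hoeffding decomposition $Y=\sum_{I\subset\{1,\dots,n\}}Y_I$. Here $Y_I$ depends only on $(X_i)_{i\in I}$ and is centered in each of these variables. Fix $r\in(0,1]$, to be chosen later, and put $\beta=\alpha/\sqrt r$. The constants $C$ do not depend on $r$ until it is chosen. If $Y$ takes its values in a space with a positive quadratic form $q$, we set
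$$\|Y\|_q^2=\sum_Iw_n(I)\,\bE\,q(Y_I),\qquad w_n(I)=\prod_{i\in I}r\sqrt{i/n}.$$
We omit $q$ when it is arbitrary or when $Y$ is real. Let $\cN$ multiply $Y_I$ by $|I|+1$, so that $1\le\cN\le2n$.

\begin{lemma}\label{L:mult}
For $n\ge1$ and $s\in\Sigma$,
$$\|b_n(s)Y\|\le\frac{C\beta}{\sqrt n}\,\|\cN^{1/2}Y\|,\qquad\|\cN^{-1/2}(b_n(s)Y)\|\le\frac{C\beta}{\sqrt n}\,\|Y\| .$$
\end{lemma}

\begin{proof}
Write $\bE_i$ for integration over $X_i$. Multiplication by $\sum_i\kappa_s(X_i)$ is the sum of three operators, with components
\begin{gather*}
(L_+Y)_I=\sum_{i\in I}\kappa_s(X_i)Y_{I\setminus\{i\}},\qquad(L_-Y)_I=\sum_{i\notin I}\bE_i\big(\kappa_s(X_i)Y_{I\cup\{i\}}\big),\\
(L_0Y)_I=\sum_{i\in I}(1-\bE_i)\big(\kappa_s(X_i)Y_I\big).
\end{gather*}
Suppose that $Y_I=0$ unless $|I|=k$. The Cauchy--Schwarz inequality gives
$$\|L_+Y\|^2\le\frac{(k+1)n}{\delta^2}\|Y\|^2,\quad\|L_0Y\|^2\le\frac{kn}{\delta^2}\|Y\|^2,\quad\|L_-Y\|^2\le\frac{2kn}{r\delta^2}\|Y\|^2.$$
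For $L_+$ we used $w_n(\{i\})\le1$, and for $L_0$ that $k\le n$. For $L_-$ we applied the inequality with the weights $w_n(\{i\})$, whose inverses sum to at most $2n/r$. Each of the three operators shifts $|I|$ by a fixed amount in $\{-1,0,1\}$, so it maps different levels $k$ to orthogonal subspaces. Both claims follow.
\end{proof}

Using $\cN\le2n$ in the first bound, and keeping only $I=\emptyset$ in the second, we get
\begin{equation}\label{E:mult}
\|b_n(s)Y\|\le C\beta\|Y\|,\qquad q\big(\bE(b_n(s)Y)\big)\le\frac{C\beta^2}{n}\|Y\|_q^2 .
\end{equation}

We next examine the effect of one more step. Let $\Theta$ multiply $Y_I$ by $\theta_I=w_{n+1}(I)/w_n(I)=(n/(n+1))^{|I|/2}$. For nonempty $I\subset\{1,\dots,n\}$,
\begin{equation}\label{E:theta}
\frac12\le\theta_I\le1-\frac{|I|+1}{16n}.
\end{equation}
Let $Y'$ be a function of $X_1,\dots,X_{n+1}$. Write $Y'(s)$ for its value when $X_{n+1}=s$, and $\bar Y=\sum_s\mu(s)Y'(s)$. The components of $Y'$ with $n+1\notin I$ are those of $\bar Y$, and the others are those of $Y'-\bar Y$. Since the mean minimizes the mean square distance, for any function $Y^\circ$ of the first $n$ steps we have
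\begin{equation}\label{E:step}
\|Y'\|^2\le\|\Theta^{1/2}\bar Y\|^2+r\sum_s\mu(s)\|Y'(s)-Y^\circ\|^2 .
\end{equation}
The left-hand side uses the weights $w_{n+1}$, and the right-hand side the weights $w_n$.

\begin{lemma}\label{L:M}
If $\beta$ is small enough in terms of $\delta$, then $\|M_n\|^2\le2$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $m_n=\|M_n-1\|^2$ and $m_n'=\|\cN^{1/2}(M_n-1)\|^2\ge m_n$. Apply \eqref{E:step} to $Y'=M_{n+1}-1$, with $Y^\circ=\bar Y=M_n-1$. By \eqref{E:theta} and Lemma \ref{L:mult},
$$m_{n+1}\le m_n-\frac{m_n'}{16n}+\frac{C\beta^2}{n}(1+m_n').$$
When $C\beta^2\le1/32$, this gives $m_{n+1}\le m_n+(1-m_n)/(32n)$. As $m_1=0$, we conclude that $m_n\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:flux}]
Assume that $\beta\le1$ is small enough for Lemma \ref{L:M}, and consider the centered variable $R_n=Z_n-M_nu_n$. Since $\mu K=\mu$, every $X_i$ has law $\mu$ under $\PP$. Hence $\bE(b_n(s)M_n)=0$, and
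\begin{equation}\label{E:fR}
f_n(s)=\bE\big(b_n(s)R_n\big).
\end{equation}
Introduce the form $p_n(v)=|v|_-^2+\frac n2|v|^2$. From $P^2=I-A$ and \eqref{E:D},
\begin{equation}\label{E:pd}
p_{n+1}(Pv)=p_n(v)-\tfrac12d_n(v),\qquad p_{n+1}(D(s)v)\le\delta^{-1}d_n(v).
\end{equation}
The Lyapunov functional and its dissipation are
$$\Phi_n=\|R_n\|^2_{p_n},\qquad J_n=\frac1n\|\cN^{1/2}R_n\|^2_{p_n}+\|R_n\|^2_{d_n}.$$
We also write $e_n=d_n(u_n)$. Lemma \ref{L:M}, \eqref{E:mult} and \eqref{E:fR} show that for $n\ge1$,
\begin{equation}\label{E:Zf}
\|Z_n\|_{d_n}^2\le C(J_n+e_n),\qquad d_n(f_n(s))\le C\beta^2J_n/n .
\end{equation}

The definitions give
$$R_{n+1}(s)=(1+b_n(s))\big(PR_n+D(s)Z_n-M_n\cD f_n\big).$$
The average of this expression over $s$ is $PR_n+E_n$, where
$$E_n=\sum_s\mu(s)D(s)\big(b_n(s)Z_n-M_nf_n(s)\big).$$
We estimate the terms of \eqref{E:step} for $Y'=R_{n+1}$, $Y^\circ=PR_n$ and $q=p_{n+1}$. First, since $R_n$ is centered, \eqref{E:theta} and \eqref{E:pd} give
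$$\|\Theta^{1/2}PR_n\|_{p_{n+1}}^2\le\Phi_n-J_n/16,\qquad\|\cN^{1/2}PR_n\|^2_{p_{n+1}}\le nJ_n .$$
Second, the second bound of Lemma \ref{L:mult}, together with Lemma \ref{L:M}, \eqref{E:pd} and \eqref{E:Zf}, gives
$$\|\cN^{-1/2}E_n\|^2_{p_{n+1}}\le\frac{C\beta^2}n(J_n+e_n),\qquad\text{hence}\qquad\|E_n\|^2_{p_{n+1}}\le C\beta^2(J_n+e_n).$$
Pairing $\cN^{1/2}PR_n$ with $\cN^{-1/2}E_n$ in the cross term, we get
$$\|\Theta^{1/2}(PR_n+E_n)\|^2_{p_{n+1}}\le\Phi_n-J_n/16+C\beta(J_n+e_n).$$
Third,
$$R_{n+1}(s)-PR_n=b_n(s)PR_n+(1+b_n(s))\big(D(s)Z_n-M_n\cD f_n\big).$$
This has squared norm at most $C(J_n+e_n)$. Indeed, the first bound of Lemma \ref{L:mult} handles the first term, and \eqref{E:mult}, \eqref{E:pd}, \eqref{E:Zf} and Lemma \ref{L:M} handle the second. Altogether, for some $C_1=C_1(\delta)\ge1$,
$$\Phi_{n+1}\le\Phi_n-J_n/16+C_1(\beta+r)(J_n+e_n),\qquad n\ge1 .$$

Now fix $r=1/(64C_1)$, and take $\alpha$ so small that $\beta\le r$. Since $R_1=D(X_1)\mathbf 1_x$, we have $\Phi_1\le Ce_0$. Summing the last display gives, for every $T$,
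$$\sum_{1\le n<T}J_n\le C\sum_{n<T}e_n .$$
On the other hand, $f_0=0$, and by \eqref{E:mult} and \eqref{E:fR},
$$|f_n|_-^2+(n+1)^2|f_n|_+^2\le\frac{C\alpha^2}n\Big(\|R_n\|_{p_n}^2+(n+1)\|R_n\|_{d_n}^2\Big)\le C\alpha^2J_n .$$
In the notation of Lemma \ref{L:source}, we therefore have
$$\cK^2\le C\alpha^2\sum_{n<T}e_n\le C\alpha^2\big(|\mathbf 1_x|_-^2+\cK^2\big).$$
For small $\alpha$, the last term can be absorbed, so $\cK^2\le C\alpha^2G_\Omega(x,x)$. We conclude by the first claim of Lemma \ref{L:source}, letting $T\to\infty$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{T1}}

The function $g=\sum_nu_n=G^\alpha_\Omega(x,\cdot)$ solves $(I-P)g=\mathbf 1_x+\cD F$. Therefore
$$|G^\alpha_\Omega(x,y)-G_\Omega(x,y)|=\big|\langle\cD F,(I-P)^{-1}\mathbf 1_y\rangle\big|\le|F|\,\big|(I-P)^{-1}\mathbf 1_y\big|_+ .$$
The square of the last factor is $\langle\mathbf 1_y,(I+P)(I-P)^{-1}\mathbf 1_y\rangle\le2G_\Omega(y,y)$, so (ii) follows from Proposition \ref{P:flux}. Letting $\Omega$ increase to $V$ proves the transient half of (i).

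Suppose now that the graph is recurrent. We may assume that it is infinite. Fix $x\ne o$ in $V$ and a finite set $B$ containing both, and let $\Omega=B\setminus\{o\}$. Let $\psi(y)$ be the probability that the ordinary walk from $y$ leaves $B$ before visiting $o$. Since $\psi$ is harmonic in $\Omega$, \eqref{E:uf} yields
$$\EE_x\psi(S_{\tau_\Omega})=\psi(x)+\sum_s\mu(s)\sum_{y\in\Omega}F(s)(y)\big(\psi(ys)-\psi(y)\big).$$
By Proposition \ref{P:flux}, the probability that $S$ never visits $o$ is thus at most
$$\psi(x)+C\alpha\sqrt{G_{V\setminus\{o\}}(x,x)}\,\Big(\sum_{y\in V}\sum_s\mu(s)\big(\psi(ys)-\psi(y)\big)^2\Big)^{1/2}.$$
The Green function here is finite, and the double sum is twice the effective conductance between $o$ and $V\setminus B$. By recurrence, both this conductance and $\psi(x)$ tend to $0$ as $B$ increases to $V$. So $S$ visits $o$ a.s., from any starting point.

It remains to start at a later time. Condition on $\cF_m$, and let $\PP'$ be the law of $(X_{m+n})_{n\ge1}$. After a given word of length $n$, the probabilities of the next letter under $\PP'$ and under $\PP$ differ by at most $m/(m+n)$, and they are at least $(1-\alpha)\delta$. These differences are square summable, so $\PP'$ has finite relative entropy with respect to $\PP$ and is absolutely continuous. Hence $S$ visits $o$ at some time $n\ge m$ a.s., for every $m$. \qed

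\subsection{Proof of Theorem \ref{T2}}

Fix $\alpha\in(1/4,1/2)$ and $\theta\in(1-2\alpha,1/2)$. In this subsection, $c$ and $C$ denote positive constants that depend only on $\alpha$ and $\theta$. For $j\ge1$, put
$$\ell_j=2^{2^j},\qquad n_j=\lceil\ell_j^\theta\rceil,\qquad D_j=4^j,\qquad M_j=n_jD_j+1 .$$

\paragraph{The graph.}
A \emph{bridge} with parameters $(H,\ell)$ is built from two complete binary trees of height $H$, the entrance tree and the exit tree. Their roots are the \emph{entrance} and the \emph{exit} of the bridge. Each tree has $N=2^H$ leaves. We match the leaves of the two trees, and place each matched pair antipodally on its own cycle of length $2\ell N$.

A \emph{spine} of generation $j$ is a path $z_1,\dots,z_{M_j}$. Each $z_k$ is joined by an edge to the entrance of a bridge with parameters $(H_{j,k},\ell_j)$, said to have generation $j$ and index $(j,k)$. The exit of this bridge is joined by an edge to the first vertex of a new spine, of generation $j+1$. We start from a single spine of generation $1$, and the walk starts from its first vertex $o$. The heights $H_{j,k}>D_j$ will be chosen later, in the lexicographic order of the indices. The \emph{gate} of a bridge of generation $j$ is the set of vertices at depth $D_j$ in its entrance tree.

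The letter $a$ rotates every cycle by one unit and fixes all other vertices. The remaining edges form a forest of maximal degree $3$. Color them properly with three colors, and let $c_i$ exchange the endpoints of the edges of color $i$ and fix the other vertices. This defines a transitive action of $\Gamma$.

Rescale the conductances to be $1$. The cycles of one bridge have conductance $2N/(\ell N)=2/\ell$ in parallel, and there are $M_1\cdots M_j$ bridges of generation $j$. Pick $\theta'\in(\theta,1/2)$. The effective conductance from $o$ to infinity is at most
$$2M_1\cdots M_j/\ell_j=O(\ell_j^{2\theta'-1}),$$
which tends to $0$. So the graph is recurrent, whatever the heights.

\paragraph{Estimates for the walk.}
Let $N_n(s)$ count the occurrences of $s$ among the first $n$ steps, and set
$$W_n=N_n(a)-N_n(a^{-1}),\qquad\eta_n=\sum_s\big|\PP(X_{n+1}=s\mid\cF_n)-\tfrac15\big|=\frac\alpha n\sum_s\big|N_n(s)-\tfrac n5\big| .$$
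Each letter always has conditional probability at least $1/10$. Put $\gamma_n=\prod_{i<n}(1+\alpha/i)$, which is asymptotic to a multiple of $n^\alpha$. Then $(N_n(s)-n/5)/\gamma_n$ is a martingale with increments $O(n^{-\alpha})$. Since $\alpha<1/2$, Azuma's maximal inequality shows that for each $m$, all $t$ large enough in terms of $m$, and all $\lambda\ge1$,
\begin{equation}\label{E:azuma}
\PP\Big(\max_{s}\max_{n\le t}|N_n(s)-n/5|\ge\lambda\sqrt t\ \Big|\ \cF_m\Big)\le Ce^{-c\lambda^2}.
\end{equation}
In particular, $\EE(\eta_n\mid\cF_m)\le C/\sqrt n$ for large $n$, and a.s.\ $\eta_n\le n^{-1/3}$ eventually.

We now fix a generation $j$, assumed large in terms of $\alpha$ and $\theta$, and write $\ell=\ell_j$ and $D=D_j$. Let
$$\zeta=\zeta_j=\inf\{n\ge D:\eta_n>n^{-1/3}\}.$$
Almost surely, $\zeta_j=\infty$ for all large $j$. The spines of generation $j$ are at distance more than $D$ from $o$. So $\eta_n\le1/30$ from the first visit to one of them until just before $\zeta$.

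Given a bridge of height $H$, let $h_n$ be the depth of $S_n$ in its entrance tree, with $h_n=H$ when $S_n$ lies beyond that tree. For $\lambda\in[4/3,2)$, a direct computation gives
\begin{equation}\label{E:drift}
\EE(\lambda^{-h_{n+1}}-\lambda^{-h_n}\mid\cF_n)\le\Big(\eta_n-\frac{(\lambda-1)(2-\lambda)}{5\lambda}\Big)\lambda^{-h_n}\qquad\text{if }0<h_n<H.
\end{equation}
The left-hand side is at most $\lambda^{-H}$ at a leaf of the entrance tree, and vanishes beyond it.

\begin{lemma}\label{L:tree}
The following bounds hold in generation $j$, conditionally on the past at any stopping time smaller than $\zeta$.
\begin{enumerate}
\item From a gate, the probability of returning to the entrance within $t$ steps and no later than $\zeta$ is at most $(3/4)^D+t(3/4)^H$.
\item From a spine vertex, with probability at least $c_*=1/400$, the walker reaches the gate of the attached bridge, or the time $\zeta$ occurs, before it visits any other spine vertex.
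\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda=4/3$, the right-hand side of \eqref{E:drift} is nonpositive as soon as $\eta_n\le1/30$. Optional stopping gives (i). It also shows that from depth $1$, the probability of returning to the entrance before the gate, and no later than $\zeta$, is at most $3/4$. Depth $1$ is reached from the spine in two steps with probability at least $1/100$, whence (ii).
\end{proof}

The next lemma says that a bridge is crossed unusually easily on the first visit.

\begin{lemma}\label{L:cross}
For every $T$, the following holds when $H$ is large enough. Suppose that at a time $m\le T$ with $m<\zeta$, the walker is at the gate of a bridge of generation $j$ and height $H$. Then, conditionally on $\cF_m$, with probability at least $c\,\ell^{-(1-2\alpha)}$, it reaches a gate of generation $j+1$, or the time $\zeta$ occurs, no later than its return to the entrance.
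\end{lemma}

\begin{proof}
There are finitely many words of length at most $T$. We condition on one of them and let $H\to\infty$. Put $t_0=\lfloor\varepsilon N^2\rfloor$ and $t_1=\ell^2N^2$, where $\varepsilon\in(0,1)$ is a constant to be fixed in Step 2. Let $\rho$ be the first time after $m$ at which the walker is at the entrance or at a leaf of the exit tree, or at which $\zeta$ occurs. Set $\rho_0=\rho\wedge t_0$. For $m\le n\le\rho$, let $\xi_n$ be the signed position of $S_n$ on its cycle, measured from the leaf of the entrance tree, with $\xi_n=0$ in that tree.

\smallskip\noindent\emph{Step 1: the walk up to time $\rho_0$.}
Let $L$ and $L'$ be the numbers of times $n\in[m,\rho_0)$ spent at leaves and at other vertices of the entrance tree, respectively. The increments of $\xi$ are bounded by $1$ and its drift by $\eta_n$, so $\EE|\xi_{\rho_0}|\le C\sqrt{t_0}$. The drift of $|\xi|$ is at least $1/5$ at the leaves and at least $-\eta_n$ elsewhere. Hence $\EE L\le C\sqrt{t_0}$. The drift of $h$ is at least $1/10$ inside the tree and at least $-1$ at the leaves. Hence $\EE L'\le10(H+\EE L)\le C\sqrt{t_0}$.

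Use \eqref{E:drift} with $\lambda=4/3$ until time $H^6$, and with $\lambda=2-2/H$ afterwards. The second choice is legitimate because then $\eta_n\le H^{-2}$, and it gives $\lambda^{-H}\le4/N$. The probability of being at the entrance at time $\rho_0$ is therefore at most
$$(3/4)^D+H^6(3/4)^H+4\,\EE L/N\le(3/4)^D+C\sqrt\varepsilon+o(1).$$
By Markov's inequality for $|\xi_{\rho_0}|$, the probability of being at a leaf of the exit tree at time $\rho_0$ is at most $C\sqrt\varepsilon$.

Finally, $W_{\rho_0}-W_m-\xi_{\rho_0}$ is the sum of the increments of $W$ made at the times counted by $L'$. Its martingale part has variance $O(N)$, and its drift is at most $\sum_{n\le L'}n^{-1/3}$. So $(W_{\rho_0}-\xi_{\rho_0})/N\to0$ in probability.

\smallskip\noindent\emph{Step 2: crossing the cycle.}
The martingale $W_n/\gamma_n$ has increments $O(1/\gamma_n)$, whose conditional variances are asymptotic to $2/(5\gamma_n^2)$. We apply the martingale invariance principle \cite[Theorem 7.1.4]{EK}, with $v=2/(5(1-2\alpha))$. It shows that $W_{t_0}/\sqrt{t_0}$ is asymptotically centered Gaussian with variance $v$. It also shows that the conditional law given $\cF_{t_0}$ of
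$$\frac{\gamma_{t_0}}{\sqrt{t_0}}\Big(\frac{W_{\lfloor ut_0\rfloor}}{\gamma_{\lfloor ut_0\rfloor}}-\frac{W_{t_0}}{\gamma_{t_0}}\Big),\qquad u\ge1,$$
converges in probability to that of $B(v(u^{1-2\alpha}-1))$, where $B$ is a Brownian motion.

The probability that $W_{t_0}/\sqrt{t_0}\in[1,2]$ thus has a limit $c_0>0$ that does not depend on $\varepsilon$. By Step 1, we can fix $\varepsilon$, depending only on $\alpha$, such that with probability at least $c_0/2$, either $\rho=\zeta\le t_0$, or
\begin{equation}\label{E:good}
\rho>t_0,\qquad W_{t_0}/\sqrt{t_0}\in[1,2],\qquad|W_{t_0}-\xi_{t_0}|\le\sqrt{t_0}/4 .
\end{equation}
On \eqref{E:good}, consider the event
$$W_n/\gamma_n\ge\tfrac12W_{t_0}/\gamma_{t_0}\ \text{ for }t_0\le n\le t_1,\qquad W_{t_1}\ge2\ell N .$$
In the limit, with $u_1=\ell^2/\varepsilon$, it requires a Brownian motion started at some $y\in[1,2]$ to stay above $y/2$ for a time $v(u_1^{1-2\alpha}-1)$ and to end above $2u_1^{1/2-\alpha}$. By the reflection principle, this has probability at least $c\,\ell^{-(1-2\alpha)}$. On this event, $W_n\ge\sqrt{t_0}/2$ throughout. So the walker stays on the same cycle, with $W-\xi$ constant, until it reaches a leaf of the exit tree. This happens by time $t_1$, at a moment when $W\ge\ell N/2$.

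By \eqref{E:azuma}, outside an event of probability $Ce^{-c\ell}$, that moment is later than $\ell N^2$. By \eqref{E:azuma} on dyadic intervals, outside an event of probability $C(\log\ell)e^{-c\sqrt\ell}$,
\begin{equation}\label{E:small}
\eta_n\le\ell^{-1/4}/N\qquad\text{for }\ell N^2\le n\le2t_1 .
\end{equation}
Both exceptional probabilities are negligible compared with $\ell^{-(1-2\alpha)}$ when $j$ is large. In particular, with probability at least $c\,\ell^{-(1-2\alpha)}$, either $\rho=\zeta$, or the walker is at a leaf of the exit tree at time $\rho\in[\ell N^2,t_1]$.

\smallskip\noindent\emph{Step 3: leaving the bridge.}
Consider first the ordinary walk from a leaf of the exit tree. Stop it at the exit, or when it has moved a distance $N$ along a cycle. By symmetry, its distance to the exit is a birth and death chain. The resistances from the starting level to the two ends are at most $1$ and exactly $1/2$, and the total weight is at most $20N^2$. So the walk stops at the exit with probability at least $1/3$, and its mean duration is at most $10N^2$. It thus reaches the exit within $60N^2$ steps with probability at least $1/6$. By the argument for Lemma \ref{L:tree}(ii), it then descends directly to a gate of generation $j+1$ with probability bounded below, in a time that does not depend on $H$. Hence, with probability at least some absolute constant $c'>0$, it reaches such a gate within $61N^2$ steps without visiting the entrance.

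Now take the $61N^2$ reinforced steps that follow a time $\rho\in[\ell N^2,t_1]$, and replace them by uniform ones from the first moment when the bound in \eqref{E:small} fails. Given $\cF_\rho$, the resulting law has relative entropy at most $CN^2(\ell^{-1/4}/N)^2=C\ell^{-1/2}$ with respect to uniform steps. By Pinsker's inequality, with conditional probability at least $c'/2$, either the walker reaches a gate of generation $j+1$ before the entrance, or \eqref{E:small} fails. Combining this with Step 2 proves the lemma.
\end{proof}

\paragraph{Sojourns and transfers.}
Let $\sigma_{j,k}$ be the first time at which the walker is at the gate of a bridge with index at least $(j,k)$, and put $\tau_j=\sigma_{j,1}$. These times are finite a.s. At time $\tau_j$, the walker is in a bridge attached to some spine $\Lambda$ of generation $j$. We call the bridge whose exit is joined to $\Lambda$ its \emph{parent}, and we number the bridges of $\Lambda$ by $k=1,\dots,M_j$. From $\tau_j$ on, we cut the trajectory into rounds, each made of a sojourn followed by a transfer.
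\begin{itemize}
\item A \emph{sojourn} starts at the gate of some bridge $k$ of $\Lambda$. It ends when the walker returns to the entrance of that bridge, or reaches a gate of generation $j+1$. The latter is a \emph{success}.
\item A \emph{transfer} starts at the entrance of bridge $k$ and ends at the gate of a bridge $k'\ge k$ of $\Lambda$. It \emph{fails} if the walker first reaches the exit of a bridge $k'<k$ of $\Lambda$, or the entrance of the parent.
\end{itemize}

For the ordinary walk, the probability that a transfer fails is at most the effective conductance from its starting point to the failure set, divided by that to the gate of bridge $k$. The first is at most $2M_j/\ell_j+2/\ell_{j-1}$, and the second is at least $1$. Moreover, a transfer from bridge $k$ takes place in a finite region determined by the heights of index smaller than $(j,k)$. Its mean duration for the ordinary walk is therefore at most some number $t_{j,k}$ that depends only on these heights.

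We can now choose the heights. Before $\sigma_{j,k}$, the walker is also confined to a finite region determined by the earlier heights. So there is $T_{j,k}$, depending only on those, with $\PP(\sigma_{j,k}>T_{j,k})\le\ell^{-2}$. We take $H=H_{j,k}$ so large that Lemma \ref{L:cross} applies with $T=T_{j,k}$, and that
$$(15/16)^H\le\ell^{-2},\qquad t_{j,k}\,(5/4)^{-H/3}\le\ell^{-2}.$$
For the finitely many small $j$, any heights larger than $D_j$ will do.

We stop the sequence of rounds at a success, at time $\zeta$, or at the first of the following \emph{mishaps}:
\begin{enumerate}[label=(\alph*)]
\item the first sojourn has $k>D$, or a transfer increases $k$ by more than $D$;
\item the first sojourn in some bridge $k$ starts after time $T_{j,k}$;
\item a sojourn in bridge $k$ ends at the entrance in fewer than $(5/4)^{H_{j,k}}$ steps;
\item a transfer fails.
\end{enumerate}

For (a), apply Lemma \ref{L:tree}(ii) each time the walker reaches a spine position further than all those visited so far (before $\tau_j$, or during the transfer). This bounds the probability by $(1-c_*)^D\le\ell^{-2}$, for the first sojourn and for each transfer. In the absence of earlier mishaps, the first sojourn in bridge $k$ starts exactly at $\sigma_{j,k}$, so (b) has total probability at most $M_j\ell^{-2}$. By Lemma \ref{L:tree}(i), (c) has probability at most $2\ell^{-2}$ per round. In the absence of (c), a transfer from bridge $k$ starts after time $(5/4)^{H_{j,k}}$. Until $\zeta$, each of its steps can then be coupled with a uniform step, with error at most $(5/4)^{-H_{j,k}/3}$. So (d) has probability at most $\ell^{-2}+2M_j/\ell_j+2/\ell_{j-1}$ per round.

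The probability of being stopped by a mishap during the first $n_j$ rounds is thus at most
$$(M_j+1)\ell^{-2}+n_j\big(4\ell^{-2}+2M_j/\ell_j+2/\ell_{j-1}\big)=O\big(4^j\ell_j^{2\theta-1}+\ell_j^{\theta-1/2}\big).$$
This is summable in $j$, because $\theta<1/2$.

As long as we have not stopped, each of the first $n_j$ transfers starts from a bridge $k\le n_jD<M_j$. With conditional probability at least $c_*/100$, it leads to the gate of bridge $k+1$ or is interrupted by $\zeta$. At that gate, either (b) occurs or Lemma \ref{L:cross} applies. So, given the past at the start of a transfer, we stop before the next transfer with probability at least $c\,\ell^{-(1-2\alpha)}$. The probability of completing $n_j$ rounds without stopping is at most
$$\big(1-c\,\ell_j^{-(1-2\alpha)}\big)^{n_j-1}.$$
This is also summable in $j$, because $\theta>1-2\alpha$.

By the Borel--Cantelli lemma, a.s.\ for all large $j$ we have $\zeta_j=\infty$ and the rounds of generation $j$ end with a success. Between $\tau_j$ and $\tau_{j+1}$, the walker then does not visit the entrance of the parent, a bridge of generation $j-1$. Its distance to $o$ therefore tends to infinity. \qed

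\section{Step distributions with infinite support}

When $\mu$ has infinitely many atoms, there are at all times letters that the walker has used only a few times. Memory is then far from a small perturbation, however small $\alpha$ may be.

\begin{theorem}\label{T3}
Let $\alpha\in(0,1)$. For suitable groups and symmetric laws $\mu$ with infinite support, there exist:
\begin{enumerate}
\item a recurrent Schreier graph on which the step-reinforced walk, started from a suitable vertex, visits every vertex finitely often a.s.;
\item a transient Schreier graph on which the step-reinforced and the counterbalanced walks, started from a suitable vertex, visit every vertex infinitely often a.s.
\end{enumerate}
\end{theorem}

\begin{proof}
Both graphs are built on \emph{stations} of level $j\ge0$, namely the words $(k_1,\dots,k_j)$ with $1\le k_i\le d_i$. The integers $d_j$ are chosen inductively. The walk starts from the empty word $o$, and $\tau_j$ is the first time it is at a station of level $j$. There are $2d_j$ letters of level $j\ge1$, each with mass $2^{-j}/(2d_j)$. The steps drawn afresh from $\mu$ are called innovations.

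(i) The letters of level $j$ are free generators $g_{j,k}$, $k\le d_j$, and their inverses. For each station $w$ of level $j-1$, place $w$ and $wk$ antipodally on a cycle of length $2\ell_j$. The letter $g_{j,k}$ rotates these cycles and fixes all other vertices. The cycles of level $j$ have total conductance $d_1\cdots d_{j-1}2^{-j}/\ell_j$. So the graph is recurrent provided that $\ell_j\ge d_1\cdots d_{j-1}$.

We take $d_j$ divisible by $8^j$, and split the letters of level $j$ into $8^j$ symmetric groups of mass $16^{-j}$. The frequency of a group among the first $n$ steps has a law that does not depend on $d_j$, and it converges a.s.\ to $16^{-j}$ by the strong law \cite[Theorem 1.1]{HZ}. We can thus choose $\ell_j\ge d_1\cdots d_{j-1}$, before $d_j$, such that with probability at least $1-2^{-j}$, all these frequencies are at most $2\cdot16^{-j}$ at all times $n\ge\ell_j$.

After $\tau_{j-1}\ge\ell_{j-1}$, the walker waits for a letter of level $j$, or for one of the two letters of the cycle that brought it there. At each step, the former has conditional probability at least $(1-\alpha)2^{-j}$. The latter have conditional probability at most $2\cdot16^{-(j-1)}$, as long as the bound on frequencies holds. So, except with probability $O(2^{-j})$, the first move is made by a letter $g$ of level $j$.

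The law of $\tau_{j-1}$ does not depend on $d_j$, and $g$ is then repeated at each time $n+1$ with conditional probability at least $\alpha/n$. There is therefore $T_j$, independent of $d_j$, such that except with probability $O(2^{-j})$, the letter $g$ occurs $\ell_j$ times between $\tau_{j-1}$ and $T_j$. Choose $d_j\ge2^jT_j^2$. Except with probability $2^{-j}$, no two innovations of level $j$ up to time $T_j$ are mutually inverse, so $g^{-1}$ does not occur by then. By the Borel--Cantelli lemma, for all large $j$ the walker goes straight from level $j-1$ to level $j$.

(ii) The letters of level $j$ are involutions $g_{j,k}$ and $h_{j,k}$, $k\le d_j$, and $\Gamma$ is the free product that they generate. Repeating and counterbalancing then coincide. Join each station $w$ of level $j-1$ to $wk$ by a path of two edges, labelled $g_{j,k}$ and then $h_{j,k}$. A letter exchanges the endpoints of its edges and fixes the other vertices. The unit flow that splits evenly at each station has energy $\sum_j2^{j+2}/(d_1\cdots d_{j-1})$. So the graph is transient provided that all $d_j\ge4$.

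Suppose that $d_1,\dots,d_{j-1}$ are chosen. Consider the auxiliary walk in which every innovation of level $j$ has its own index $k$, distinct from all the others. Its law does not depend on $d_j$. If it leaves a station of level $j-1$ by a letter $g_{j,k}$, then $h_{j,k}$ never occurs. On the other hand, $g_{j,k}$ occurs again a.s., since $\sum\alpha/n=\infty$. So this walk always comes back to the finite part of the graph made of levels up to $j-1$, where each available move has conditional probability bounded below. Hence there is $T_j$ such that with probability at least $1-2^{-j}$, it visits level $j-1$ and then $o$ by time $T_j$.

Choose $d_j\ge4\vee2^jT_j^2$. Except with probability $2^{-j}$, the indices of the innovations of level $j$ up to time $T_j$ are distinct, and the true walk can be coupled to agree with the auxiliary one until then. By the Borel--Cantelli lemma, $o$ is visited after $\tau_{j-1}$ for all large $j$, and hence infinitely often. Any given word follows a visit to $o$ with conditional probability bounded below, so every vertex is visited infinitely often.
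\end{proof}

\end{document}
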